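\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\HO}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ncHilb}{\mathrm{ncHilb}}
\newcommand{\com}{\mathrm{com}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{t}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HHst}{\mathcal{H}^{\mathrm{stack}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
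\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}

\begin{document}

\title[Purity for coloured plane partitions]{Purity and positivity for coloured plane partitions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit a theorem of Davison, Ongaro and Szendr\H oi on the McKay quiver with potential of a finite abelian group $G<\SL_3(\C)$: its vanishing cycle cohomology is pure and of prescribed parity, and consequently the quantised generating function of $G$-coloured plane partitions is positive. We give a short proof by marking an eigenline and inducting on the dimension vector. The proof uses neither the derived McKay correspondence nor BPS sheaves, and it does not need the geometric assumption of the original theorem.
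\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite diagonal group $G<\SL_3(\C)$ acts on each monomial in three variables through a character, and in this way colours the boxes of a plane partition. Recording the number of boxes of each colour gives a generating function $Z^G(\xx)$, which for the trivial group is MacMahon's product
\[\prod_{n>0}(1-t^n)^{-n}.\]
Davison, Ongaro and Szendr\H oi~\cite{DOS} used vanishing cycles to define a quantisation $Z^G(\xx,q^{1/2})$ of a signed version of this series. Their main result~\cite[Section 4.5]{DOS} says that the cohomology involved is pure and of prescribed parity, so that the quantised series is positive up to explicit signs. It assumes that the exceptional locus of the crepant resolution $G\text{-Hilb}(\C^3)\to\C^3/G$ lies over the origin.

In this paper, we give a simpler proof, valid for every finite abelian $G$. The argument of~\cite{DOS} first passes to semistable representations of the McKay quiver by the wall-crossing theorem of~\cite{DM}. All slopes but one are handled by Jordan normal form. The remaining slope needs the derived McKay correspondence~\cite{BKR}, the cohomological integrality theorem, the BPS sheaves of $\C^3$ from~\cite{Dav3}, and the topology of the toric resolution. Of these ingredients we keep Jordan normal form, and one case of wall-crossing that we prove directly. We do not use the decomposition theorem, and we use Saito's theory~\cite{Sai} only for its functorial formalism.

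The idea is as follows. A representation of the McKay quiver is a triple of matrices $(x,y,z)$. We mark an eigenline $\ell$ of a suitable power of $z$. No cohomology is lost, since projective spaces have nonzero Euler characteristic. Induction on the dimension vector then reduces us to representations generated by $\ell$, and among these only the ones with $z$ nilpotent or invertible contribute. Jordan normal form deals with the first kind. The second kind is controlled by the subgroup of $G$ fixing the $z$-axis, for which the eigenvalue can be translated to zero.

In Section~2, we state the results and replace vanishing cycles by a cohomology theory that can be computed by cutting and pasting. Section~3 contains the proof. The factorisation conjectures of~\cite{DOS} are not addressed here; for recent work on the enumerative side, see~\cite{Tsys}.

The closest earlier work besides~\cite{DOS} is Davison's purity theorem for preprojective stacks~\cite{Dav3}, which covers the case $G<\SL_2(\C)$ by means of the integrality theorem. Our Lemma~\ref{lem:support} is an elementary counterpart of his support lemma. Descombes~\cite{Des} studies toric quivers in the Grothendieck ring, using nilpotent and invertible loci, contraction of invertible arrows, and ``D4-brane'' framings closely related to our marked line. Mozgovoy~\cite{Moz} proves purity for a related class of smooth quiver varieties. Other borrowed ideas are credited where they appear. What seems to be new is the induction through an eigenline, together with the final step in Section~\ref{sec:proof}.

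\medskip

\noindent{\bf Notation} \ Varieties are complex, coefficients are rational, and functors are derived. All stacks are quotient stacks, whose cohomology is computed in each degree on the usual finite-dimensional approximations. We put $\LL=\HO_c(\A^1)$, and write $A\sim B$ if $A\cong B\otimes\LL^k$ for an integer $k$. A graded mixed Hodge structure is {\em even} if it vanishes in odd degrees and is a sum of copies of $\Q(-k)$ in degree $2k$. Evenness passes to subobjects, quotients, extensions, duals and tensor products.

\section{The McKay quiver: cohomology}

\subsection{Representations and vanishing cycles}

Let $I$ be the character group of a finite abelian $G<\SL_3(\C)$, written additively, and let $a,b,c\in I$ be the weights of $\C^3$. For $\dd\in\N^I$, fix a graded vector space $V=\bigoplus_{j\in I}V_j$ with $\dim V_j=d_j$. We write $\Hom^s$ for maps of degree $s\in I$. A representation of the McKay quiver on $V$ is a triple
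\[(x,y,z)\in E_\dd=\Hom^a(V,V)\oplus\Hom^b(V,V)\oplus\Hom^c(V,V).\]
These form the stack $\fM_\dd=[E_\dd/\GL_\dd]$, where $\GL_\dd=\prod_j\GL(V_j)$. Its dimension is $-(\dd,\dd)$, with $(\ ,\ )$ the Euler form of the quiver. The trace of the McKay potential is
\[f=\Tr\bigl(x[z,y]\bigr).\]
Triples with a generating vector $v\in V_0$ are parametrised by a smooth variety $\ncHilb^\dd$ of dimension $d_0-(\dd,\dd)$, which is projective over $E_\dd/\!\!/\GL_\dd$; see~\cite{ER}.

Vanishing cycles are normalised by the triangle $\varphi_f\Q\to\Q_{f^{-1}(0)}\to\psi_f\Q$. With $\LL^{1/2}$ a formal square root of $\LL$, of degree and weight one, the objects studied in~\cite{DOS} are
\begin{align*}
\HHst_\dd&=\HO_c(\fM_\dd,\varphi_f\Q)\otimes\LL^{(\dd,\dd)/2},\\
\HH_\dd&=\HO(\ncHilb^\dd,\varphi_f\Q)\otimes\LL^{((\dd,\dd)-d_0)/2},\\
Z^G(\xx,q^{1/2})&=\sum_{\dd,n,w}(-1)^n\dim\bigl(\mathrm{Gr}^W_w\HH^n_\dd\bigr)\,q^{w/2}\,\xx^\dd.
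\end{align*}

\subsection{Purity and positivity}

The following three statements hold for every finite abelian $G<\SL_3(\C)$ and every $\dd$.

\begin{theorem}\label{thm:purity}
The mixed Hodge structure $\HO_c(\fM_\dd,\varphi_f\Q)$ is even. Hence $\HHst_\dd$ is pure, and lives in degrees congruent to $(\dd,\dd)$ modulo $2$.
\end{theorem}

\begin{corollary}\label{cor:hilb}
The mixed Hodge structure $\HO(\ncHilb^\dd,\varphi_f\Q)$ is even. Hence $\HH_\dd$ is pure, and lives in degrees congruent to $d_0+(\dd,\dd)$ modulo $2$.
\end{corollary}

Both are proved in Section~\ref{sec:proof}. They give

\begin{theorem}\label{thm:positivity}
There are $g_\dd\in\N[q^{\pm1}]$ such that
\[Z^G(\xx,q^{1/2})=\sum_{\dd\in\N^I}g_\dd(q)\,(-q^{1/2})^{d_0+(\dd,\dd)}\,\xx^\dd.\]
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:hilb}, we can take $g_\dd=\sum_k\dim\HO^{2k}(\ncHilb^\dd,\varphi_f\Q)\,q^{k-d_0}$.
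\end{proof}

\subsection{A substitute for vanishing cycles}

Let $\cK$ be the direct image of $\Q$ under $\A^1\setminus\{1\}\hookrightarrow\A^1$; this is the kernel of Laumon's homogeneous Fourier transform~\cite{Lau}. Its stalk at $0$ is $\Q$, and $\HO_c(\A^1,\cK)=0$, being dual to the relative cohomology $\HO(\A^1,\{1\})$. For any stack $\fY$ with a function $f$, define the graded mixed Hodge structure
\[\HO_c(\fY,f)=\HO_c(\fY,f^*\cK).\]
For $f=0$ this is $\HO_c(\fY)$. An open substack and its complement give the usual long exact sequence. Base change gives two further rules.
\begin{enumerate}
\item[(A)] If $\HO_c(-,f)$ vanishes on every fibre of a morphism, then it vanishes on the source. It vanishes on an affine space when $f$ is a nonconstant affine function.
\item[(B)] Suppose that $f$ is affine on the fibres of a vector bundle $\fY\to\mathfrak B$, and let $\mathfrak B'\subset\mathfrak B$ be the locus over which it is constant on the fibres. Then $\HO_c(\fY,f)\sim\HO_c(\mathfrak B',f)$.
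\end{enumerate}
Indeed, (A) allows us to discard the part of $\fY$ over $\mathfrak B\setminus\mathfrak B'$. Rule (B) is dimensional reduction~\cite{KS,Dav1}. Our function $f$ is linear in $x$, so for a stack $\fY$ of triples, possibly with extra data, on which $x$ is unconstrained,
\begin{equation}\label{eq:dimred}
\HO_c(\fY,f)\sim\HO_c(\fY^{\com}).
\end{equation}
Here $\fY^{\com}$ is obtained by forgetting $x$ and imposing $[y,z]=0$.

The next lemma is the standard comparison for homogeneous functions; see also~\cite[Section 7.3]{KS}.

\begin{lemma}\label{lem:compare}
If $\HO_c(\fM_\dd,f)$ is even, then so is $\HO_c(\fM_\dd,\varphi_f\Q)$. If $\HO_c(\ncHilb^\dd,f)$ is even, then so is $\HO(\ncHilb^\dd,\varphi_f\Q)$.
\end{lemma}

\begin{proof}
Let $Y$ be either $\ncHilb^\dd$, or an approximation to $\fM_\dd$ by a vector bundle with fibre $E_\dd$ over a product of Grassmannians. Put $Y_t=f^{-1}(t)$. Since $Y$ is smooth and $1$ is a regular value, $\HO_c(Y,\varphi_f\Q)$ and $\HO_c(Y,f)$ are dual to $\HO(Y,\varphi_f\Q)$ and $\HO(Y,Y_1)$, with the same twist. It suffices to show that the last two have the same Hodge numbers in each degree.

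Dilating $(x,y,z)$ by $s>0$ multiplies $f$ by $s^3$. There is a proper continuous function $\nu\colon Y\to[0,\infty)$ of degree one for dilations: a Hermitian norm on the vector bundle, or $\sum_k|h_k|^{1/\deg h_k}$ on $\ncHilb^\dd$, where the $h_k$ are homogeneous generators of $\C[E_\dd]^{\GL_\dd}$. Shrinking the sets $\{\nu<\epsilon\}$ shows that a complex which is locally constant along dilation orbits has the same cohomology on $Y$, on $Y_0$ and on the compact set $\nu^{-1}(0)\subset Y_0$; see~\cite[Section 3.7]{KaS}. Apply this to $\Q$, and to the direct image of $\Q$ from $\{\mathrm{Re}\,f>0\}$, whose restriction to $Y_0$ is $\psi_f\Q$. We find that the natural morphisms of mixed Hodge structures
\[\HO(Y)\to\HO(Y_0),\qquad \psi_{\mathrm{id}}(f_*\Q)\to\HO(Y_0,\psi_f\Q)\]
are isomorphisms. Scaling $x$ alone identifies $Y\setminus Y_0$ with $\C^*\times Y_1$, so $\psi_{\mathrm{id}}(f_*\Q)=\HO(Y_1)$, with trivial monodromy. Thus $\HO(Y,\varphi_f\Q)$ and $\HO(Y,Y_1)$ both complete the restriction map $\HO(Y)\to\HO(Y_1)$ to a long exact sequence.
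\end{proof}

We will use the following observation twice.

\begin{lemma}\label{lem:class}
Let $\fZ\subset\fY$ be closed, and let $\tau\in\HO^n(\fY)$ vanish on $\fY\setminus\fZ$. Then the restriction map $\HO_c(\fY,f)\to\HO_c(\fZ,f)$ has kernel annihilated by $\tau$, and image containing $\tau\cdot\HO_c(\fZ,f)$.
\end{lemma}

\begin{proof}
The morphism $\tau\colon\Q_\fY\to\Q_\fY[n]$ factors through $\Q_\fY\to\Q_\fZ$. Tensoring with $f^*\cK$ gives a linear map $\HO_c(\fZ,f)\to\HO_c(\fY,f)[n]$ whose composite with restriction, in either order, is multiplication by $\tau$.
\end{proof}

\section{The McKay quiver: eigenlines}

\subsection{Marking a line}

Fix a vertex $i\in I$. Let $m$ be the order of $c$, so that $z^m$ acts on $V_i$. We consider three stacks
\[\fF_\dd\supset\fE_\dd\supset\fN_\dd.\]
The first parametrises a triple $(x,y,z)$ together with a line $\ell\subset V_i$. The second is cut out by $z^m\ell\subset\ell$, and in the third $z$ is moreover nilpotent. A superscript $\circ$ denotes the open substack where $\ell$ generates $V$ under $x,y,z$.

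The first step is a transfer argument in the manner of Becker and Gottlieb~\cite{BG}.

\begin{lemma}\label{lem:transfer}
If $d_i>0$, then pullback $\HO_c(\fM_\dd,f)\to\HO_c(\fE_\dd,f)$ is injective.
\end{lemma}

\begin{proof}
The projective bundle $\pi\colon\fF_\dd\to\fM_\dd$ has relative tangent bundle $\Hom(\ell,V_i/\ell)$. The operator $z^m$ gives a section of this bundle with zero locus $\fE_\dd$, so the Euler class $\tau$ vanishes off $\fE_\dd$. If $\pi^*\alpha$ restricts to zero on $\fE_\dd$, then $\tau\cdot\pi^*\alpha=0$ by Lemma~\ref{lem:class}. But $\pi_*(\tau\cdot\pi^*\alpha)=\chi(\PP(V_i))\,\alpha=d_i\alpha$.
\end{proof}

\subsection{The subrepresentation generated by the line}

The following is a wall-crossing statement of the kind proved in~\cite{DM}. We obtain it from the Euler class argument of Atiyah and Bott~\cite[Section 13]{AB}.

\begin{proposition}\label{prop:strat}
For $\fX=\fF$, $\fE$ or $\fN$, the map $\HO_c(\fX^\circ_\dd,f)\to\HO_c(\fX_\dd,f)$ is injective. Moreover, $\HO_c(\fE_\dd,f)$ has a finite filtration whose graded pieces are, up to powers of $\LL$,
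\[\HO_c(\fE^\circ_\ee,f)\otimes\HO_c(\fM_{\dd-\ee},f),\qquad 0\neq\ee\leq\dd.\]
\end{proposition}

\begin{proof}
Let $V'\subset V$ be the subrepresentation generated by $\ell$, and put $V''=V/V'$. Let $\fS_\ee\subset\fF_\dd$ be the locus where $V'$ has dimension vector $\ee$. On this locus $V'$ varies algebraically, so $\fS_\ee$ is the smooth stack of block upper triangular triples in which $\ell$ generates the first block. Its normal bundle $N$ is the cokernel of the injective map
\[\Hom^0(V'/\ell,V'')\longrightarrow\bigoplus_{s=a,b,c}\Hom^s(V',V'')\]
given by $\xi\mapsto(\xi x'-x''\xi,\ \xi y'-y''\xi,\ \xi z'-z''\xi)$.

The conditions defining $\fX_\dd$, the bundle $N$ and the function $f=f'+f''$ involve only the diagonal blocks. Let $T$ be the variety of pairs of diagonal blocks that occur in $\fX_\dd\cap\fS_\ee$, and let $L$ be the group of pairs of graded automorphisms of $(V',\ell)$ and of $V''$. The off-diagonal blocks contribute only a vector space and a unipotent group, so
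\begin{equation}\label{eq:stratum}
\HO_c(\fX_\dd\cap\fS_\ee,f)\sim\HO_c([T/L],f),
\end{equation}
compatibly with multiplication by the Euler class $e(N)$.

We claim that this multiplication is surjective when $\ee\neq\dd$. Dually, we need $e(N)$ to act injectively on the equivariant cohomology $M=\HO_L(T,\cG)$, where $\cG$ is the Verdier dual of $f^*\cK$. The scalars on $V''$ form a central subgroup $\C^*\subset L$, which acts trivially on $T$ and with weight one on $N$. The multiplication homomorphism $\C^*\times L\to L$ induces a map
\[M\longrightarrow\HO_{\C^*\times L}(T,\cG)=M[u],\]
which is injective since setting $u=0$ recovers the identity. It takes multiplication by $e(N)$ to multiplication by a monic polynomial in $u$, and the latter is injective. This proves the claim.

Now remove the strata $\fS_\ee$ from $\fF_\dd$ one at a time, in order of increasing $\dim V'$, until only $\fS_\dd=\fF_\dd^\circ$ is left. At each stage $\fS_\ee$ is closed in the remaining open substack $\fF'$. Its cycle class vanishes on $\fF'\setminus\fS_\ee$, and restricts to $e(N)$ on $\fS_\ee$. Restrict this class to $\fX_\dd\cap\fF'$. By Lemma~\ref{lem:class} and the claim,
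\[\HO_c(\fX_\dd\cap\fF',f)\longrightarrow\HO_c(\fX_\dd\cap\fS_\ee,f)\]
is surjective. So all the long exact sequences break into short ones. This gives the injectivity, and a filtration with graded pieces~\eqref{eq:stratum}.

For $\fX=\fE$, we have $[T/L]=\fE^\circ_\ee\times\fM_{\dd-\ee}$. Rule (B) in the variable $x''$ replaces the second factor by $\fM_{\dd-\ee}^{\com}$ and $f''$ by zero. The K\"unneth formula and~\eqref{eq:dimred} finish the proof.
\end{proof}

\begin{corollary}\label{cor:induction}
Suppose that, for a given $G$, the groups $\HO_c(\fE_\dd^\circ,f)$ are even for all $i$ and $\dd$. Then so are all $\HO_c(\fE_\dd,f)$ and $\HO_c(\fM_\dd,f)$.
\end{corollary}

\begin{proof}
We induct on $\dim V$, noting that $\fM_0$ is a point and $\fE_0$ is empty. For $\dd\neq0$, the filtration in Proposition~\ref{prop:strat} shows that $\HO_c(\fE_\dd,f)$ is even for every $i$. Choose $i$ with $d_i>0$ and apply Lemma~\ref{lem:transfer}.
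\end{proof}

\subsection{Nilpotent and invertible operators}

For nilpotent $z$ we stratify by Jordan type, as in~\cite{Dav2,DOS}.

\begin{lemma}\label{lem:nilp}
The mixed Hodge structure $\HO_c(\fN^\circ_\dd,f)$ is even.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:strat} and~\eqref{eq:dimred}, it suffices to show that $\HO_c(\fN_\dd^{\com})$ is even. Graded Jordan normal form shows that there are finitely many $\GL_\dd$-orbits of nilpotent $z$. The stabiliser $A$ of such a $z$ is the unit group of a finite-dimensional algebra, so it is connected. Hence $\HO(BA)$ embeds in the cohomology of the classifying space of a maximal torus, and $\HO_c(BA)$ is even. For fixed $z$, the commuting $y$ form a vector space, and $\ell$ ranges over $\PP(V_i\cap\ker z^m)$. So each of the finitely many strata of $\fN_\dd^{\com}$ is a vector bundle over a projective bundle over some $BA$, and has even $\HO_c$.
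\end{proof}

\begin{lemma}\label{lem:support}
Fix $z$ and $\ell$ with $z^m\ell\subset\ell$, and suppose that $z$ is neither nilpotent nor invertible. Let $\Phi$ be the variety of pairs $(x,y)$ for which $\ell$ generates $V$. Then $\HO_c(\Phi,f)=0$.
\end{lemma}

\begin{proof}
Split $V$ into the two nonzero graded summands on which $z$ is nilpotent and invertible. One of them contains $\ell$; call it $V^1$, and call the other $V^2$. Write $x_{kl},y_{kl}\colon V^l\to V^k$ for the blocks of $x$ and $y$. By (A), we may fix all blocks except $x_{12}$ and $y_{12}$. Let $U\subset V^1$ be the subspace generated by $\ell$ under $x_{11}$, $y_{11}$ and $z$.

The projections onto $V^1$ and $V^2$ are polynomials in $z$, so every subrepresentation containing $\ell$ contains $U$. It therefore remains a subrepresentation when we add to $(x_{12},y_{12})$ any
\[(\xi,\eta)\in\Hom^a(V^2,U)\oplus\Hom^b(V^2,U).\]
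Thus $\Phi$ is a union of cosets of this vector space. Since $\xi$ and $\eta$ are strictly upper triangular,
\[f(x+\xi,y+\eta,z)=f(x,y,z)+\Tr\bigl(\xi[z,y]\bigr)+\Tr\bigl(\eta[x,z]\bigr).\]
If this affine function of $(\xi,\eta)$ were constant, then $x_{21},y_{21}\colon U\to V^2$ would commute with $z$. They would then vanish, as $z$ has no common eigenvalue on $U$ and $V^2$. So $U$ would be a proper subrepresentation containing $\ell$, contradicting $(x,y)\in\Phi$. Hence $f$ is nonconstant on every coset in $\Phi$, and (A) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:purity}}\label{sec:proof}

By Lemma~\ref{lem:compare} and Corollary~\ref{cor:induction}, it is enough to show that every $\HO_c(\fE_\dd^\circ,f)$ is even.

\smallskip

\noindent{\em The case $c=0$.} Here $m=1$. Adding a scalar to $z$ preserves $f$ and all subrepresentations. So $\fE_\dd^\circ\cong\A^1\times\fZ$, where $\fZ\subset\fE^\circ_\dd$ is the locus $z\ell=0$, and $f$ is pulled back from $\fZ$. On $\fZ$ the operator $z$ is never invertible, so Lemma~\ref{lem:support} and (A) give $\HO_c(\fZ,f)=\HO_c(\fN_\dd^\circ,f)$. This is even by Lemma~\ref{lem:nilp}. By Corollary~\ref{cor:induction}, every $\HO_c(\fE_\dd,f)$ is also even in this case.

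\smallskip

\noindent{\em The general case.} Let $\fI\subset\fE_\dd^\circ$ be the open substack where $z$ is invertible. Applying Lemma~\ref{lem:support} to its complement gives an exact sequence
\[\HO_c(\fI,f)\xrightarrow{\ \beta\ }\HO_c(\fE_\dd^\circ,f)\longrightarrow\HO_c(\fN_\dd^\circ,f).\]
The last term is even, so it remains to show that the image of $\beta$ is even. We may assume that $\fI$ is nonempty, so that $\dd$ is constant on the cosets of $\langle c\rangle\subset I$. Choose a set $J\ni i$ of coset representatives, and let $\fU\subset\fE_\dd$ be the open substack where
\[z^p\colon V_j\to V_{j+pc}\quad\text{is bijective for all } j\in J \text{ and } 0\leq p<m.\]
Note that $z^m$ need not be invertible on $\fU$, and $\ell$ need not generate $V$. Since $\fI\subset\fU$, there is a commutative square
\[\begin{array}{ccc}
\HO_c(\fI,f)&\xrightarrow{\ \beta\ }&\HO_c(\fE_\dd^\circ,f)\\
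\big\downarrow&&\big\downarrow\\
\HO_c(\fU,f)&\longrightarrow&\HO_c(\fE_\dd,f).
\end{array}\]
The right hand map is injective by Proposition~\ref{prop:strat}. So the image of $\beta$ is a subquotient of $\HO_c(\fU,f)$, and it suffices to show that this is even.

Put $\bar V=\bigoplus_{j\in J}V_j$, graded by $\bar I=I/\langle c\rangle$. On $\fU$ we have $V=\C[z]\otimes_{\C[z^m]}\bar V$. Giving $(V,z)$ is therefore the same as giving $\bar V$ with an arbitrary degree zero endomorphism $\bar z=z^m$. An operator $y$ of degree $b$ commuting with $z$ is the same as a collection of maps $V_j\to V_{j+b}$, for $j\in J$, commuting with $z^m$. Write $j+b=j'+pc$ with $j'\in J$ and $0\leq p<m$. Then the $j$th map is uniquely of the form $z^p\bar y$, where $\bar y\colon V_j\to V_{j'}$ commutes with $\bar z$. Finally, the condition on the line reads $\bar z\ell\subset\ell$. Altogether,
\[\fU^{\com}\cong\bar\fE^{\com}_{\bar\dd},\]
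where bars refer to the subgroup $\ker c<G$, with character group $\bar I$ and weights $(\bar a,\bar b,0)$. Applying~\eqref{eq:dimred} on both sides gives $\HO_c(\fU,f)\sim\HO_c(\bar\fE_{\bar\dd},f)$, which is even by the case $c=0$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:hilb}]
If $d_0=0$, then $\ncHilb^\dd$ is empty or a point. Otherwise take $i=0$. Rescaling the generating vector acts trivially on $\ncHilb^\dd$, so $\fF_\dd^\circ=\ncHilb^\dd\times B\C^*$. By Proposition~\ref{prop:strat} and the projective bundle formula, there is an injection
\[\HO_c(\ncHilb^\dd,f)\otimes\HO_c(B\C^*)\hookrightarrow\HO_c(\fF_\dd,f)\cong\HO_c(\fM_\dd,f)\otimes\HO(\PP^{d_0-1}).\]
We have just shown that the target is even. Hence $\HO_c(\ncHilb^\dd,f)$ is even, and Lemma~\ref{lem:compare} completes the proof.
\end{proof}

\end{document}
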